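\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\mn}{\medskip\noindent}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Sahi's conjecture for likely events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Sahi's conjectured extension of Harris' Inequality to increasing events
$\A_1,\ldots,\A_k$ holds, for every $k\geq 2$ and in every dimension, whenever
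\[
\mu(\A_1\cap\cdots\cap \A_k)\geq 1-\frac{1}{k-1}.
\]
For three events it also holds whenever their probabilities sum to at least 2.
The main step is a sharp product inequality for sunflowers of increasing events. The same
inequality determines exactly which laws on $\{0,1\}^3$ with no strings of weight two
are increasing images of product measures.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

What can be said about increasing functions of independent random variables, beyond the fact
that they are positively correlated? Kahn \cite{Kahn} raised this issue in answering a question
of Steif, and linked it to a conjecture of Sahi \cite{Sahi} that would extend Harris' Inequality
to any number of events. In this paper we:

\mn
(i) prove Sahi's Conjecture, for any number of arbitrary increasing events, when their
intersection is likely enough (Theorem~\ref{TSahi});

\mn
(ii) prove the inequality behind this (Theorem~\ref{TSun}), which in its range strengthens one of
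Gladkov; and

\mn
(iii) give a complete answer to Steif's question for the family of laws in which Kahn found his
counterexample (Corollary~\ref{CUI}).

\mn
\emph{Background.}
Let $\mu$ be the law of Bernoulli random variables $X_1,\ldots,X_n$, regarded as a measure on
$\Omega=\{0,1\}^n$. Script capitals will denote nonempty increasing subsets of $\Omega$, and
juxtaposition will denote intersection. The measure $\mu$ is \emph{positively associated} (PA) if
$\mu(\A\B)\geq\mu(\A)\mu(\B)$ for all $\A,\B$. Product measures have this property by Harris'
Inequality \cite{Harris}, and by the FKG Inequality \cite{FKG} so do the \emph{FKG measures}, those
with $\mu(\omega\wedge\omega')\mu(\omega\vee\omega')\geq\mu(\omega)\mu(\omega')$ for all
$\omega,\omega'$.

Following \cite{Kahn}, call $\mu$ \emph{FUI} if the $X_i$ can be realized as increasing functions of
finitely many independent Bernoullis, and \emph{UI} if it is a limit of FUI measures.
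Every FKG measure is FUI (\cite[footnote 1]{Kahn}, \cite[Proposition 3.1]{Gladkov}), and every UI
measure is PA.

\mn
\emph{Sahi's Conjecture.}
Given $\A_1,\ldots,\A_k$, write $\A_J=\bigcap_{i\in J}\A_i$ and
\[
E_k(\A_1,\ldots,\A_k)=\sum_{\sigma}(-1)^{c(\sigma)-1}\prod_{J}\mu(\A_J),
\]
where $\sigma$ runs over the permutations of $[k]$, $c(\sigma)$ is the number of cycles of $\sigma$,
and $J$ runs over these cycles (viewed as sets). Thus $E_2$ is the covariance, and
\[
E_3(\A,\B,\C)=2\mu(\A\B\C)-\mu(\A)\mu(\B\C)-\mu(\B)\mu(\A\C)-\mu(\C)\mu(\A\B)+\mu(\A)\mu(\B)\mu(\C).
\]

\begin{conj}[Sahi \cite{Sahi}]\label{CSahi}
If $\mu$ is an FKG measure, then $E_k(\A_1,\ldots,\A_k)\geq0$ for all $k$ and $\A_1,\ldots,\A_k$.
\end{conj}

\noindent
The inequalities with $k\leq 5$ go back to Richards \cite{Richards}, whose proof had a gap.
The published cases of the conjecture restrict either the dimension or the shape of the events.
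For example, Lieb and Sahi \cite{LS} prove it for Lebesgue measure on the unit square, and for
boxes in any dimension; see also \cite{Sahi}. Our main result restricts neither.

\begin{thm}\label{TSahi}
Let $\mu$ be UI.

\noindent
{\rm (a)} If $k\geq 2$ and $\mu(\A_1\cdots\A_k)\geq 1-\frac1{k-1}$, then $E_k(\A_1,\ldots,\A_k)\geq 0$.

\noindent
{\rm (b)} If $\mu(\A\B\C)$ is at least the probability that at most one of $\A,\B,\C$ occurs, then
$E_3(\A,\B,\C)\geq0$. In particular this is true whenever $\mu(\A)+\mu(\B)+\mu(\C)\geq 2$.
\end{thm}

\noindent
For $k=2$ the hypothesis of (a) is vacuous and the conclusion is Harris' Inequality.
For every $k\geq2$, independent events give $E_k=0$, so the range covered by the theorem contains
many cases of equality. The theorem extends to increasing functions $f_i:\Omega\to[0,1]$, with
$\mathbb{E}\prod_{i\in J}f_i$ in place of $\mu(\A_J)$: apply it to the events
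$\{f_i(X)+\xi_i\geq1\}$, with the $\xi_i$ independent and uniform on $[0,1]$.

\mn
\emph{Sunflowers.}
Say $\U_1,\ldots,\U_r$ ($r\geq2$) form a \emph{sunflower} if all the intersections $\U_j\U_l$
($j\neq l$) are equal to the same event $\T$. For a sunflower we always write
\[
t=\mu(\T),\qquad p_j=\mu(\U_j\sm\T),\qquad s=1-t-\sum_jp_j,
\]
so that $s$ is the probability that no $\U_j$ occurs, and we write $e_i$ for the $i$th elementary
symmetric function of the $p_j$. The closest earlier result to ours is Gladkov's \cite{Gladkov}:
for UI $\mu$, every sunflower satisfies
\begin{equation}\label{Glad}
st\geq e_2 .
\end{equation}

\begin{thm}\label{TSun}
Let $\mu$ be UI and let $\U_1,\ldots,\U_r$ be a sunflower. If $t\geq1-\frac1{r-1}$, or if $r=3$ and
$t\geq s$, then
\begin{equation}\label{prod}
\mu(\U_1)\cdots\mu(\U_r)\leq t^{r-1}.
\end{equation}
\end{thm}

\noindent
For $t>0$ we may rewrite \eqref{prod} as
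\[
st\geq e_2+e_3/t+e_4/t^2+\cdots+e_r/t^{r-2},
\]
which shows what is added to \eqref{Glad}. Nothing more can be added, since equality holds when
$\U_j=\bigcap_{l\neq j}\A_l$ with $\A_1,\ldots,\A_r$ independent.

\mn
\emph{Underlying independents.}
Steif asked whether every PA measure is FUI. Kahn \cite{Kahn} showed that the law of the set of fixed
points of a uniform permutation of $[3]$, which is PA \cite{DFS}, is not FUI, and Gladkov
\cite{Gladkov} used \eqref{Glad} to show that it is not even UI. This law gives probability zero to
the strings of weight two. Among all laws with that feature we can now say exactly which are UI.

\begin{cor}\label{CUI}
Let $\mu$ be the measure on $\{0,1\}^3$ that gives probability $t$ to $111$, probabilities
$p_1,p_2,p_3$ to $100,010,001$, and the remaining probability $s$ to $000$, and suppose $s+t>0$.
Then $\mu$ is UI if and only if it is FUI, and if and only if
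\begin{equation}\label{cubic}
\max\{s,t\}\,(st-e_2)\geq e_3 .
\end{equation}
\end{cor}

\noindent
\emph{Proof.}
Let $\T$ be the set of strings of weight at least two, and $\U_j=\T\cup\{X_j=1\}$. This is a sunflower
with parameters $t,p_j,s$. Since $s+t+e_1=1$, we have
\begin{equation}\label{ident}
t^2-\prod_j(t+p_j)=t(st-e_2)-e_3,
\end{equation}
and the same with $s$ and $t$ interchanged. So if $\mu$ is UI and $t\geq s$, then \eqref{cubic} is
\eqref{prod}. If $s\geq t$, use instead the law of $(1-X_1,1-X_2,1-X_3)$, which is also UI, and the
sunflower consisting of the images of the three decreasing events $\{000\}\cup(\U_j\sm\T)$.

Conversely, assume \eqref{cubic}. We use independent Bernoullis $Y_0,\ldots,Y_3$, and let
$\{j,l,l'\}=[3]$. If $t\geq s$, take
\[
\pr(Y_j=1)=\frac{t}{t+p_j},\qquad \pr(Y_0=1)=t\prod_j\Big(1+\frac{p_j}t\Big),\qquad X_j=Y_0Y_lY_{l'}.
\]
If $s\geq t$, take
\[
\pr(Y_j=0)=\frac{s}{s+p_j},\qquad \pr(Y_0=0)=s\prod_j\Big(1+\frac{p_j}s\Big),\qquad
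X_j=Y_0\vee Y_j\vee Y_lY_{l'}.
\]
In each case \eqref{cubic} and \eqref{ident} say that the probability prescribed for $Y_0$ is at most
1, and $(X_1,X_2,X_3)$ has law $\mu$.\qed

\mn
The corollary applies in particular to the connections among three vertices in bond percolation on any
finite graph. The two constructions, without $Y_0$, are percolation on a star and on a triangle; so the
star is extremal when $t\geq s$, and the triangle when $s\geq t$.

\mn
\emph{What remains.}
We do not prove Conjecture~\ref{CSahi} in full, even for $k=3$, and \eqref{prod} cannot be expected to
do so, because it is false for rare events. For the triangle with edge probability $q\in(0,1)$, the
quantity in \eqref{ident} is $(t-s)q^3(1-q)^3$. Thus the condition $t\geq s$ in Theorem~\ref{TSun} is best
possible for $r=3$. For larger $r$ we do not know the truth.

\begin{question}
Is there a $t_0<1$ such that \eqref{prod} holds for all $r$ whenever $\mu$ is UI and $t\geq t_0$?
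\end{question}

\medskip
Section~\ref{Proofs} first deduces Theorem~\ref{TSahi} from Theorem~\ref{TSun} and then proves the
latter. Gladkov proves \eqref{Glad} by induction on the dimension. We instead interpret products of
probabilities as weighted dimensions of spaces of polynomials. The use of linear algebra was prompted by
Chang, Liu and Liu's proof of Chv\'atal's conjecture \cite{CLL}, which also exploits the
triangularity of monomials indexed by a monotone family. The point of our argument is that a single
quantity, the ``defect'' defined in \eqref{defect}, occurs both as a gain and, multiplied by the small
number $s$, as a loss.

\section{Proofs}\label{Proofs}

\noindent
\emph{\textbf{Proof of Theorem~\ref{TSahi}, given Theorem~\ref{TSun}.}}
We begin with (b). The events $\B\C,\A\C,\A\B$ form a sunflower in which $t=\mu(\A\B\C)$ and $s$ is the
probability that at most one of $\A,\B,\C$ occurs. Counting the events that occur gives
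\[
\mu(\A)+\mu(\B)+\mu(\C)\leq 3t+2(1-t-s)+s=2+t-s,
\]
so the second assertion of (b) follows from the first. Suppose then that $t\geq s$. By positive
association, each of $\mu(\A)\mu(\B\C)$, $\mu(\B)\mu(\A\C)$, $\mu(\C)\mu(\A\B)$ is at most $t$. This
settles the case $t=0$. If $t>0$, write the three products as $\alpha t,\beta t,\gamma t$, with
$\alpha,\beta,\gamma\in[0,1]$. Then
\[
\alpha+\beta+\gamma\leq2+\alpha\beta\gamma\leq 2+\mu(\A)\mu(\B)\mu(\C)/t,
\]
the second inequality by \eqref{prod}. This is $E_3\geq0$.

\medskip
For (a) we use induction on $k$, the case $k=2$ being positive association. So let $k\geq3$. For
$\emptyset\neq J\sub[k]$ set
\[
m(J)=\mu(\A_J)\prod_{i\in J}w_i,\qquad\mbox{where}\quad
w_i=\frac{\mu(\A_{[k]\sm\{i\}})}{\mu(\A_{[k]})}\geq1,
\]
and let $F(J)$ be given by the formula for $E_{|J|}(\A_i:i\in J)$ with $m$ in place of the probabilities.
Then $F(J)=E_{|J|}(\A_i:i\in J)\prod_{i\in J}w_i$. Hence $F(J)\geq0$ for $J\neq[k]$ (by induction, or
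trivially if $|J|=1$), and we must show $F([k])\geq0$.

For $\emptyset\neq J\subsetneq[k]$, the events $\A_J$ and $\A_{[k]\sm\{i\}}$ ($i\in J$) form a sunflower with
$\T=\A_{[k]}$ and $r=|J|+1\leq k$. Theorem~\ref{TSun} applies, and says
\begin{equation}\label{mJ}
m(J)\leq1 .
\end{equation}
Also, by the choice of the $w_i$, the numbers $m([k])$ and $m([k]\sm\{i\})$ ($i\in[k]$) have a common value
$\theta$, and $\theta\leq1$ by \eqref{mJ}.

In the sums below, $J$ runs over the nonempty subsets of $[k-1]$. Put
\[
c_J=\frac{(k-1-|J|)!}{(k-1)!}F(J)\geq0 .
\]
Classifying the permutations of $[k]$ by the cycle containing $k$, we find
\begin{equation}\label{rec}
\frac{F([k])}{(k-1)!}=\theta-\sum_Jc_J\,m([k]\sm J).
\end{equation}
Next let $\beta$ be the average, over the permutations of $[k-1]$, of the product of $1-m(C)$ over the
cycles $C$. Expanding the product, and letting $J$ be the union of the cycles from which $-m(C)$ is
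chosen, gives $\beta=1-\sum_Jc_J$. By \eqref{mJ} all the products are nonnegative, so keeping only the
permutations with a single cycle gives
\[
\beta\geq\frac{1-\theta}{k-1}.
\]
Finally, let
\[
\alpha=\sum_{|J|=1}c_J=\frac1{k-1}\sum_{i<k}m(\{i\})\geq\mu(\A_{[k]})\geq1-\frac1{k-1}.
\]
In \eqref{rec} the factor $m([k]\sm J)$ is equal to $\theta$ if $|J|=1$, and is always at most 1. Therefore
\[
\frac{F([k])}{(k-1)!}\geq\theta-\theta\alpha-(1-\beta-\alpha)=\beta-(1-\theta)(1-\alpha)\geq0 .
\]
\hfill$\blacksquare$

\mn
\emph{\textbf{Proof of Theorem~\ref{TSun}.}}
If $\mu$ is UI, then so is the measure obtained by moving an $\varepsilon$-fraction of its mass to
$(1,\ldots,1)$; for FUI measures this amounts to replacing each $X_i$ by $X_i\vee Y_0$, with $Y_0$ a new
Bernoulli. The new measure satisfies the hypothesis of the theorem strictly, and has $t>0$. Taking limits,
we may thus assume that $t>0$ and $\mu$ is FUI, and then that $\mu$ is a product measure with nonconstant
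coordinates.

Let $\N=\{0,1,\ldots\}$ and $q_i=\pr(X_i=0)$. Give $\N^n$ the probability measure
\[
\nu(a)=\prod_i(1-q_i)q_i^{a_i},
\]
and realize $X_i$ as the indicator of $\{a_i=0\}$. The events $\T$ and $\U_j$ become \emph{down-sets} $T$ and
$U_j$ of $\N^n$. Set
\[
P_j=U_j\sm T,\qquad W=U_1\cup\cdots\cup U_r,\qquad S=\N^n\sm W,
\]
so $T,P_j,S$ have measures $t,p_j,s$, and write $u_j=t+p_j$. Note that $S$ and each $P_j\cup S$ are up-sets.

\mn
\emph{Polynomials.}
Let $x,y,z$ be $n$-tuples of indeterminates. We work in $\R[x,y]$ and $\R[x,y,z]$, graded by $\N^n$ with
$x^ay^bz^c$ of degree $a+b+c$. All subspaces will be graded, and all linear maps between them will preserve
degree. The \emph{weight} of a subspace $V$ of a polynomial ring in $d$ of the three tuples is
\[
|V|=\prod_i(1-q_i)^d\sum_{a\in\N^n}q^a\dim V_a .
\]
Weight obeys the usual rules for dimension (one degree at a time), and is multiplicative under tensor
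products.

For $A,B\sub\N^n$, let $[A,B]$ be the span of the monomials $x^ay^b$ with $a\in A$ and $b\in B$, and let
$\pi_{A,B}$ be the projection onto $[A,B]$ that deletes all other monomials. Then
\[
|[A,B]|=\nu(A)\nu(B).
\]
We define $[A,B,C]\sub\R[x,y,z]$ similarly, and abbreviate $\N^n$ by $*$. For a down-set $D$, let
\[
H(D)={\rm span}\{(x-y)^ay^b:a\in\N^n,\ b\in D\}={\rm span}\{(x-y)^ax^b:a\in\N^n,\ b\in D\}.
\]
(The two spans agree because $D$ is a down-set and $x=y+(x-y)$.) This space is closed under multiplication
by polynomials in $x-y$, and under the interchange of $x$ and $y$.

\mn
\emph{Observation 1.}
The maps $\pi_{*,D}:H(D)\to[*,D]$ and $\pi_{D,*}:H(D)\to[D,*]$ are isomorphisms. For $b\in D$, the preimage
of $x^ay^b$ under the first involves only monomials $x^{a'}y^{b'}$ with $a'\leq a$ and $b'\geq b$.

\mn
\emph{Proof.}
The polynomial $(x-y)^ay^b$ is $x^ay^b$ plus a combination of monomials $x^{a'}y^{b'}$ with $a'<a$ and
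$b'>b$. By induction on $\sum a_i$, we can subtract preimages of those with $b'\in D$, and obtain a preimage
of $x^ay^b$ of the stated form. So $\pi_{*,D}$ is onto. It is injective because, in each degree, $H(D)$ has a
spanning set of the same size as the monomial basis of $[*,D]$. The statement for $\pi_{D,*}$ follows by
symmetry.\qed

\mn
Let $H=H(T)$, and let $I$ be the ideal of $\R[x,y]$ generated by the $(x+y)^b$ with $b\notin T$.

\mn
\emph{Observation 2.}
For all $A,B$ we have $|I\cap[A,B]|=\nu(A)\nu(B)-|\pi_{A,B}H|$. Moreover
\[
I\cap[T,*]=0\qquad\mbox{and}\qquad \R[x,y]=I\oplus[*,T].
\]

\mn
\emph{Proof.}
Use the inner product in which the monomials are orthogonal and $x^ay^b$ has squared norm $a!\,b!$.
Multiplication by $x_i+y_i$ is adjoint to $\partial_i=\partial/\partial x_i+\partial/\partial y_i$, and
$\partial^b$ annihilates $(x-y)^ay^c$ unless $b\leq c$. Hence $I$ is orthogonal to $H$. As $I$ has basis
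$\{x^a(x+y)^b:b\notin T\}$, the dimensions of $I$ and $H$ are complementary in each degree, so $I=H^\perp$.
It follows that $I\cap[A,B]$ is the orthogonal complement of $\pi_{A,B}H$ in $[A,B]$. This gives the first
assertion and, with Observation 1, the others.\qed

\mn
\emph{Observation 3.}
If $l\neq j$, $a\in U_j$ and $b\in P_l$, then $H$ contains an element of
\[
x^ay^b+[U_j,S]+[P_l\cup S,*].
\]

\mn
\emph{Proof.}
Let $f\in H(U_l)$ satisfy $\pi_{*,U_l}f=x^ay^b$. By Observation 1, any other monomial $x^{a'}y^{b'}$ of $f$ has
$a'\leq a$, $b'\geq b$ and $b'\notin U_l$, so $a'\in U_j$ and $b'\in S$. By the second description of $H(U_l)$,
$f$ differs from an element of $H$ by a combination of polynomials $(x-y)^ex^c$ with $c\in P_l$, and these lie
in $[P_l\cup S,*]$.\qed

\medskip
Define the \emph{defect} of $U_j$ to be
\begin{equation}\label{defect}
\delta_j=|\pi_{U_j,U_j}H|-tu_j .
\end{equation}
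It is nonnegative, since $\pi_{U_j,T}H=[U_j,T]$. We number the $U_j$ so that
\begin{equation}\label{max}
\delta_r=\max_j\delta_j .
\end{equation}
For $0\leq j\leq r$, let
\[
Z_j=\{h\in H:\ \pi_{T,W}h=0,\mbox{ and }\pi_{P_l,*}h=0\mbox{ for all }l>j\},
\]
and for $j\geq1$ let $Z_j'=\{h\in Z_j:\pi_{P_j,W}h=0\}$. Thus $Z_{j-1}\sub Z_j'\sub Z_j$ and
\begin{equation}\label{split}
|Z_j|=|Z_j'|+|\pi_{P_j,W}Z_j| .
\end{equation}
By Observation 1, $\pi_{T,*}$ maps $Z_r$ isomorphically onto $[T,S]$, so
\begin{equation}\label{Zr}
|Z_r|=st .
\end{equation}
The next two lemmas bound the two terms of \eqref{split}. The first contains the gain, and the second the loss.

\begin{lemma}\label{Lgain}
For $j\in[r]$ we have $|\pi_{P_j,W}Z_j|\geq p_j(p_1+\cdots+p_{j-1})$. For $j=r$,
\[
|\pi_{P_r,W}Z_r|=p_r(p_1+\cdots+p_{r-1})+\delta_r .
\]
\end{lemma}

\noindent
\emph{Proof.}
If $l<j$, $a\in P_j$ and $b\in P_l$, then the element $h$ supplied by Observation 3 lies in $Z_j$ and has
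$\pi_{P_j,W}h=x^ay^b$. This proves the first assertion.

For the second we compute $|\pi_{U_r,W}H|$ in two ways. Let $P=P_1\cup\cdots\cup P_{r-1}$, so that $W$ is the
disjoint union of $U_r$ and $P$. Observation 3 shows that $\pi_{U_r,W}H$ contains $[U_r,P]$, whence
\[
|\pi_{U_r,W}H|=|\pi_{U_r,U_r}H|+u_r\nu(P)=tu_r+\delta_r+u_r\nu(P).
\]
On the other hand, $\pi_{T,W}$ maps $H$ onto $[T,W]$ with kernel $Z_r$, whence
\[
|\pi_{U_r,W}H|=t(u_r+\nu(P))+|\pi_{P_r,W}Z_r| .
\]
Comparing the two expressions finishes the proof.\qed

\mn
(Lemma~\ref{Lgain}, with \eqref{split}, \eqref{Zr} and the trivial $|Z'_j|\geq|Z_{j-1}|$, already gives
Gladkov's \eqref{Glad}.)

\begin{lemma}\label{Lloss}
For $j\in[r]$ we have $t\,|Z_j'|\geq u_j|Z_{j-1}|-s\delta_j$.
\end{lemma}

\noindent
\emph{Proof.}
Write $U=U_j$, $u=u_j$ and $\delta=\delta_j$. Let $D=U_j\cup\cdots\cup U_r$ and $M=\pi_{D,*}H$. The map
$\pi_{D,*}$ is injective on $H$ (since $\pi_{T,*}$ is), and carries $Z_{j-1}$ and $Z_j'$ onto
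\[
M_0=M\cap[T,S]\qquad\mbox{and}\qquad M_1=M\cap[U,S]
\]
respectively. So we want $t|M_1|\geq u|M_0|-s\delta$. Since the kernel of $\pi_{D,*}$ on $\R[x,y]$ is an
ideal, and $H$ is closed under multiplication by polynomials in $x-y$,
\begin{equation}\label{module}
\pi_{D,*}\big(g(x-y)f\big)\in M\quad\mbox{for every polynomial $g$ and every $f\in M$.}
\end{equation}

Let $Q$ be the projection of $\R[x,y]$ onto $[*,T]$ along $I$. By Observation 2, $Q$ is injective on $[T,*]$.
Set
\[
G=\{f\in[T,U]:Qf\in[U,T]\}.
\]
We claim that
\begin{equation}\label{G}
|G|\geq tu-\delta .
\end{equation}
Indeed, by Observation 2 and \eqref{defect}, $|I\cap[U,U]|=u^2-tu-\delta$. Therefore the subspace
$[U,T]\oplus(I\cap[U,U])$ of $[U,U]$ has weight $u^2-\delta$, and its intersection with $[T,U]$ has weight at
least $tu-\delta$. That intersection is contained in $G$.

We now pass to $\R[x,y,z]$. Let $\widetilde Q$ be the $\R[y]$-linear map that acts as $Q$ on the variables
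$(x,z)$. It is the projection onto $[*,*,T]$ along the ideal generated by the $(x+z)^b$ with $b\notin T$, and it
is injective on $[T,*,*]$. Let $\widetilde G$ be the span of the polynomials $f(x,z)y^b$ with $f\in G$ and
$b\in S$. Then
\begin{equation}\label{Gt}
\widetilde G\sub[T,S,U],\qquad|\widetilde G|\geq tsu-s\delta,\qquad\widetilde Q\widetilde G\sub[U,S,T].
\end{equation}

Let $\tau$ be the automorphism of $\R[x,y,z]$ that substitutes $z+y$ for $z$. Both $\tau$ and $\tau^{-1}$ fix the
exponent of $x$, and can only raise that of $y$ and lower that of $z$. So $\tau$ maps each of $[*,*,T]$,
$[T,S,U]$ and $[U,S,T]$ onto itself. Consequently
\[
\Theta=\tau^{-1}\widetilde Q\tau
\]
is the projection onto $[*,*,T]$ along the ideal generated by the $(x-y+z)^b$ with $b\notin T$, and is injective
on $[T,S,U]$. It is also $\R[x,y]$-linear, and $\Theta z^c$ is obtained from $Qy^c$ by substituting $(x-y,z)$ for
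$(x,y)$. Thus, for some polynomials $g_{b,c}$,
\begin{equation}\label{Theta}
\Theta\Big(\sum_cf_c(x,y)z^c\Big)=\sum_{b\in T}z^b\sum_cg_{b,c}(x-y)f_c(x,y).
\end{equation}

Let $V$ consist of the sums $\sum_{c\in U}f_cz^c$ with all $f_c\in M_0$, and let
$V'=V\cap\tau^{-1}\widetilde G$. Both $V$ and $\tau^{-1}\widetilde G$ lie in $[T,S,U]$, which has weight $tsu$, so
\eqref{Gt} gives
\[
|V'|\geq|V|-s\delta=u|M_0|-s\delta .
\]
For $f\in V'$, \eqref{Gt} shows that $\Theta f\in[U,S,T]$. Hence the coefficient of each $z^b$ in $\Theta f$ lies in
$[U,S]$. In particular it is fixed by $\pi_{D,*}$, so by \eqref{Theta} and \eqref{module} it belongs to $M$, and
therefore to $M_1$. Thus $\Theta$ embeds $V'$ in the space of sums $\sum_{b\in T}h_bz^b$ with all $h_b\in M_1$.
This space has weight $t|M_1|$, and the lemma follows.\qed

\mn
\emph{Conclusion.}
Let $\rho_j=u_j/t=1+p_j/t$ and
\[
\zeta_j=t^2\rho_1\cdots\rho_j-t^2-t(p_1+\cdots+p_j).
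\]
Since $s+t+\sum p_j=1$, the desired inequality \eqref{prod} is equivalent to $st\geq\zeta_r$. Direct calculation gives
\[
\zeta_2=p_1p_2\qquad\mbox{and}\qquad\zeta_j=\rho_j\zeta_{j-1}+p_j(p_1+\cdots+p_{j-1}).
\]
By \eqref{split} and Lemma~\ref{Lgain} we have $|Z_2|\geq\zeta_2$, which with \eqref{Zr} settles the case $r=2$.

Suppose $r\geq3$. For $3\leq j\leq r$, \eqref{split} and the two lemmas give
\[
|Z_j|-\zeta_j\geq\rho_j\big(|Z_{j-1}|-\zeta_{j-1}\big)-\frac st\,\delta_j,
\]
and when $j=r$ we may add $\delta_r$ to the right side. Iterating, and using \eqref{Zr} and \eqref{max}, we obtain
\begin{equation}\label{final}
st-\zeta_r\geq\delta_r\Big[1-\frac st\sum_{j=3}^r\rho_{j+1}\cdots\rho_r\Big].
\end{equation}
It remains to check that the expression in brackets is nonnegative. For $r=3$ it is $1-s/t$, so this is true when
$t\geq s$. If instead $t\geq1-\frac1{r-1}$, then $t\geq1/2$ and, with $p=\sum p_j$,
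\[
s=1-t-p\leq(1-t)(1-p/t)\leq(1-t)e^{-p/t}.
\]
Each product in \eqref{final} is at most $e^{p/t}$, so the expression in brackets is at least
$1-(r-2)(1-t)/t$, which is nonnegative.
\hfill$\blacksquare$

\end{document}
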